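\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tame}{\mathrm{Tame}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}

\title{The Cremona group is simple as a transformation group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Throughout, $k$ is an algebraically closed field of arbitrary characteristic. We write $\Bir(\p^2)$ for the Cremona group of the plane over $k$, and $\A=\PGL(3,k)$ for its subgroup of automorphisms.

By the theorem of Noether and Castelnuovo \cite[Chapter V, \S5]{Sha}, every Cremona transformation is a word in elements of $\A$ and in the involution
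\[\sigma\colon (x,y)\dasharrow (1/x,1/y).\]
Complete sets of relations are found in \cite{Giz82}, \cite{Isk}, \cite{Bla12} and \cite{UZ}. They serve to construct actions of the group: this is how Gizatullin made it act on the spaces of plane conics, cubics and quartics \cite{Giz99}. Can such an action have a kernel? This is a form of the question of the simplicity of $\Bir(\p^2)$, which goes back to Enriques and was raised again by Mumford.

\bigskip

That question has two opposite answers. Cantat and Lamy \cite{CL} proved that the abstract group is not simple, by means of its action on an infinite-dimensional hyperbolic space. Normal subgroups are in fact abundant, since every countable group embeds into a quotient of $\Bir(\p^2_\C)$ \cite{DGO}.

On the other hand, Blanc \cite{Bla10} proved that the group is topologically simple for the Zariski topology, and Blanc and Zimmermann \cite{BZ} obtained the same for the Euclidean topology. These results control the homomorphisms that are continuous for one of these two topologies. For abstract homomorphisms, D\'eserti \cite{Des} showed that non-trivial endomorphisms of $\Bir(\p^2_\C)$ are injective. Urech \cite{Ure} studied birational actions on other varieties, and showed in particular that the action on conics is faithful.

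\bigskip

We prove here that no continuity assumption and no algebraic structure are needed: \emph{every non-trivial action of $\Bir(\p^2_\C)$ by homeomorphisms of a second countable Hausdorff space is faithful}. The quotients of Cantat and Lamy therefore act trivially on all such spaces. We also show that their hyperbolic space has no separable substitute.

Suppose that $k$ is uncountable. An action of an abstract group on a set $X$ will be called \emph{small} in each of the following two cases:
\begin{itemize}
\item[$(a)$] $X$ is a topological space whose points are closed and which has a base of cardinality $<|k|$, and each element of the group acts by a homeomorphism;
\item[$(b)$] $X$ is a vector space of dimension $<|k|$ over an arbitrary field, and the action is linear.
\end{itemize}

\begin{theo}\label{Thm:Main}
If $k$ is uncountable, every small action of $\Bir(\p^2)$ is trivial or faithful. More precisely, if $\xi\in X$ is not fixed by $\A$, the identity is the only element of $\Bir(\p^2)$ that fixes the orbit $\A\cdot\xi$ pointwise.
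\end{theo}

The reason is algebraic, and does not depend on the cardinality of $k$. Denote by $u_t$ the translation $(x,y)\mapsto(x+t,y)$. Any new relation imposed on the Cremona group forces an equation which all the $u_t$ with $t\neq 0$ satisfy, and whose value at $t=0$ is a non-trivial linear map.

\begin{theo}\label{Thm:Rel}
Let $N\subset \Bir(\p^2)$ be a non-trivial subgroup normalised by $\A$. There exist $c_0,\dots,c_r\in\Bir(\p^2)$ such that the product
\[w(t)=c_r\,u_t\,c_{r-1}\cdots c_1\,u_t\,c_0\]
belongs to $N$ for every $t\in k^*$, while $w(0)\in\A\setminus\{1\}$.

Consequently, $\Bir(\p^2)$ is topologically simple for every group topology in which the subgroup $\{u_t\mid t\in k\}$ is not discrete.
\end{theo}

\begin{coro}\label{Cor}
Let $H$ be one of the following groups:
\begin{itemize}
\item the homeomorphism group of a second countable Hausdorff space, for instance of a manifold or of a countable discrete set;
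\item the group of invertible bounded operators on a separable Banach space;
\item a separable Hausdorff topological group;
\item the group $\Bir(Y)$ of an irreducible complex variety of any dimension.
\end{itemize}
Every non-trivial homomorphism $\Bir(\p^2_\C)\to H$ is injective. Equivalently, if $N\neq\{1\}$ is a normal subgroup, every homomorphism $\Bir(\p^2_\C)/N\to H$ is trivial.
\end{coro}

On the hyperbolic space used in \cite{CL}, the group $\A$ is the stabiliser of a point and many elements are loxodromic. Neither can happen on a separable space.

\begin{theo}\label{Thm:Metric}
Let $k$ be uncountable and let $\Bir(\p^2)$ act by isometries on a separable metric space $X$. Every point fixed by $\A$ is fixed by $\Bir(\p^2)$. If $X$ is geodesic and Gromov-hyperbolic, no element of $\Bir(\p^2)$ is loxodromic.
\end{theo}

Theorem~\ref{Thm:Main} is false for $\Bir(\p^n_\C)$ when $n\ge 3$, because these groups have quotients of order two \cite{BLZ}. It extends, however, to two natural subgroups. Let $G_n\subset \Bir(\mathbb{A}^n)$ be generated by the permutations of coordinates and by $\Bir(\mathbb{A}^2)$, acting on the first two coordinates. It contains the affine group $\Aff_n$ and all monomial maps, hence also $\PGL(n+1,k)$. Let $\Tame_n$ be the group generated by $\Aff_n$ and the elementary maps
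\[e_P=(x_1+P,x_2,\dots,x_n),\qquad P\in k[x_2,\dots,x_n].\]
The group $\Tame_2$ equals $\Aut(\mathbb{A}^2)$, and it also has many normal subgroups \cite{MO}.

\begin{theo}\label{Thm:Higher}
Let $k$ be uncountable and $n\ge 2$. Every small action of $G_n$ is trivial or faithful. Every small action of $\Tame_n$ is faithful or factors through the Jacobian determinant $\Tame_n\to k^*$.
\end{theo}

Two ideas come from earlier work. Taking a commutator with a fixed point and degenerating it to its differential is the method of \cite{Bla10} and \cite{BZ}. Using the pigeonhole principle to prevent an uncountable group from acting on a countable set goes back to McKenzie \cite{McK}; see \cite[Theorem~6]{Mon} for separable groups. The new point, Lemma~\ref{Lem:Word}, links the two: the whole degeneration, \emph{including its limit}, is a single word in $u_t$. It is therefore seen by every abstract homomorphism.

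\bigskip

We work on $\mathbb{A}^n$ with $n\ge 2$; only $n=2$ is needed before the last proof. Put $u_t=(x_1+t,x_2,\dots,x_n)$ and
\[\iota_1=\Big(\frac1{x_1},x_2,x_3,\dots,x_n\Big),\qquad \iota_2=\Big(\frac1{x_1},\frac{x_2}{x_1},x_3,\dots,x_n\Big).\]
Both are involutions, and both restrict to automorphisms of the open set $\{x_1\ne0\}$. For $n=2$ we have $\A=\Aff_2\cup\Aff_2\,\iota_2\,\Aff_2$ and $\sigma=(\iota_1\tau)^2$, where $\tau$ exchanges the coordinates. By the Noether--Castelnuovo theorem, $G_n$ is thus generated by $\Aff_n$, $\iota_1$ and $\iota_2$. Note that $G_2=\Bir(\p^2)$.

Let $g=g_m\cdots g_1$ be a word in these generators. We say that $p\in k^n$ is \emph{good} for this word if, setting $p_0=p$ and $p_i=g_i(p_{i-1})$, the first coordinate of $p_{i-1}$ is non-zero whenever $g_i\in\{\iota_1,\iota_2\}$. The good points form a dense open set, on which $g$ is an open immersion. If $p$ is good, then $g(p)$ is good for the inverse word. For a good point $p$ we define
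\[g_{p,t}(z)=\frac{g(p+tz)-g(p)}{t}\quad\text{for }t\in k^*,\qquad g_{p,0}=Dg(p)\in\GL(n,k).\]
For $t\neq0$, the map $g_{p,t}$ belongs to $\Aff_n\, g\,\Aff_n$. If moreover $g(p)=p$, it is conjugate to $g$ by an affine map. For every $t\in k$ we have the chain rule
\begin{equation}\label{Eq:Chain}
g_{p,t}=(g_m)_{p_{m-1},t}\cdots (g_2)_{p_1,t}\,(g_1)_{p_0,t}.
\end{equation}

\begin{lemm}\label{Lem:Word}
If $p$ is good for a word representing $g\in G_n$, there exist $c_0,\dots,c_r\in G_n$ such that
\[g_{p,t}=c_r\,u_t\,c_{r-1}\cdots c_1\,u_t\,c_0\qquad\text{for all }t\in k.\]
\end{lemm}

\begin{proof}[Proof of Lemma~$\ref{Lem:Word}$]
By \eqref{Eq:Chain}, it is enough to treat a single generator. If $g$ is affine, $g_{p,t}$ is its linear part for all $t$.

Let now $p=(a,b,\dots)$ with $a\neq 0$. The following formulas hold for all $t\in k$; the coordinates which are not written are unchanged.
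\[\begin{aligned}
(\iota_1)_{p,t}&=\Big(\frac{-z_1}{a(a+tz_1)},\ z_2\Big),
&\iota_1u_t\iota_1&=\Big(\frac{z_1}{1+tz_1},\ z_2\Big),\\
(\iota_2)_{p,t}&=\Big(\frac{-z_1}{a(a+tz_1)},\ \frac{az_2-bz_1}{a(a+tz_1)}\Big),\qquad
&\iota_2u_t\iota_2&=\Big(\frac{z_1}{1+tz_1},\ \frac{z_2}{1+tz_1}\Big).
\end{aligned}\]
Hence $(\iota_j)_{p,t}=(L\iota_j)\,u_t\,(\iota_jM_j)$ for $j=1,2$, where
\[L=\Big(-\frac{z_1}{a},\,z_2\Big),\qquad M_1=\Big(\frac{z_1}{a},\,z_2\Big),\qquad M_2=\Big(\frac{z_1}{a},\,\frac{az_2-bz_1}{a^2}\Big)\]
are invertible linear maps independent of $t$.
\end{proof}

The second lemma replaces the passage to the limit $t\to0$. Let $G$ be a group. A family $(w(t))_{t\in k}$ of elements of $G$ will be called \emph{split} if there are maps $a_1,\dots,a_m\colon k^*\to G$ such that
\begin{equation}\label{Eq:Split}
w(s-s')=a_m(s_m)\cdots a_1(s_1)\qquad\text{for all }s,s'\in k^*,
\end{equation}
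where each $s_i$ stands for one of the two variables $s,s'$, chosen once and for all. Constant families are split, and so are products of split families. Since $u_{s-s'}=u_su_{-s'}$, the families of Lemma~\ref{Lem:Word} and of Theorem~\ref{Thm:Rel} are split.

\begin{lemm}\label{Lem:Limit}
Let $k$ be uncountable. Consider a small action of $G$ on $X$ and a split family $w$. If $\xi\in X$ is fixed by $w(t)$ for all $t\in k^*$, it is fixed by $w(0)$.
\end{lemm}

\begin{proof}[Proof of Lemma~$\ref{Lem:Limit}$]
Assume that $w(0)\xi\neq\xi$. Taking $s=s'$ in \eqref{Eq:Split} gives $a_m(s)\cdots a_1(s)=w(0)$ for every $s\in k^*$. We treat the two kinds of small actions in turn.

$(a)$ Fix a base of $X$ of cardinality $<|k|$, and a member $V_m$ of it which contains $w(0)\xi$ but not $\xi$. Given $s\in k^*$, use the continuity of $a_m(s),\dots,a_1(s)$ to choose successively members $V_{m-1},\dots,V_0$ of the base such that
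\[a_{i-1}(s)\cdots a_1(s)\,\xi\in V_{i-1}\qquad\text{and}\qquad a_i(s)V_{i-1}\subset V_i\]
for $i=m,\dots,1$. There are fewer than $|k|$ possible sequences $(V_0,\dots,V_m)$, so two distinct elements $s,s'$ give the same one. Then $a_i(s)$ and $a_i(s')$ both send $V_{i-1}$ into $V_i$. As $\xi\in V_0$, equation \eqref{Eq:Split} yields $w(s-s')\xi\in V_m$. This is impossible, because $w(s-s')\xi=\xi\notin V_m$.

$(b)$ Fix a basis of $X$. Given $s\in k^*$, choose subspaces $E_0,\dots,E_m$, each spanned by finitely many basis vectors, such that $\xi\in E_0$ and $a_i(s)E_{i-1}\subset E_i$ for all $i$. There are fewer than $|k|$ possible sequences and $k$ is uncountable, so one sequence occurs for all $s$ in an infinite set $S\subset k^*$.

Let $\varphi$ be a linear form on $X$ with $\varphi(w(0)\xi-\xi)=1$. For $s\in S$, represent $a_i(s)\colon E_{i-1}\to E_i$ by a finite matrix. Expanding the product \eqref{Eq:Split}, we find an integer $d$ and scalar functions $f_j,g_j$ on $S$ such that
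\[\varphi\big(w(s-s')\xi-\xi\big)=\sum_{j=1}^d f_j(s)\,g_j(s')\qquad\text{for all }s,s'\in S.\]
The right-hand side is a matrix of rank at most $d$. The left-hand side is the identity matrix indexed by the infinite set $S$, a contradiction.
\end{proof}

We will use the following classical fact:
\begin{equation}\label{Eq:Normal}
\text{every element of }\A\setminus\{1\}\text{ generates }\Bir(\p^2)\text{ as a normal subgroup.}
\end{equation}
Indeed, $\A$ is simple, and $\sigma$ lies in the group $\PGL(2,k)\times\PGL(2,k)$, which is generated by conjugates of translations.

\begin{proof}[Proof of Theorem~$\ref{Thm:Rel}$]
Take $f\in N\setminus\{1\}$ and write it as a word in $\Aff_2$, $\iota_1$, $\iota_2$. Since the good points are dense, one of them, say $p$, satisfies $q=f(p)\neq p$. After conjugating $f$ by an affine map, which preserves $N$, we have $p=(0,0)$ and $q=(0,1)$.

Consider the element
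\[\alpha=\Big(\frac{x}{1+x},\frac{y}{1+x}\Big)=\rho\,\iota_2\,u_1\in\A,\qquad\text{where }\rho=(1-x,y).\]
The points $p$ and $q$ are good for the word $\rho\,\iota_2\,u_1$ and are fixed by $\alpha$. Moreover,
\[D\alpha(p)=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad D\alpha(q)=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.\]
The commutator $g=f^{-1}\alpha^{-1}f\alpha$ belongs to $N$. Its four factors, read from the right, send $p$ successively to $p$, $q$, $q$ and $p$. So $p$ is fixed by $g$ and is good for the concatenated word, and
\[Dg(p)=Df(p)^{-1}\,D\alpha(q)^{-1}\,Df(p)\neq 1.\]
Put $w(t)=g_{p,t}$. By Lemma~\ref{Lem:Word}, this family has the required form. For $t\ne0$, the map $w(t)$ is conjugate to $g$ by a homothety, so it belongs to $N$. Finally $w(0)=Dg(p)\in\A\setminus\{1\}$.

For the last assertion, let $N\neq\{1\}$ be normal, and suppose that $1$ lies in the closure of $\{u_t\mid t\in k^*\}$ for some group topology. The map $h\mapsto c_rhc_{r-1}\cdots c_1hc_0$ is continuous, so the closure of $N$ contains $w(0)$. This closure is a normal subgroup, hence is the whole group by \eqref{Eq:Normal}.
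\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:Main}$]
Let $\xi\in X$, and let $N\subset\Bir(\p^2)$ be the pointwise stabiliser of $\A\cdot\xi$. It is normalised by $\A$. Suppose that $N\ne\{1\}$, and take the family $w$ of Theorem~\ref{Thm:Rel}. Lemma~\ref{Lem:Limit}, applied to each point of $\A\cdot \xi$, shows that $w(0)\in N$. Thus $N\cap\A$ is a non-trivial normal subgroup of the simple group $\A$. It follows that $\A\subset N$, so $\A$ fixes $\xi$. This proves the second assertion.

If the action is not faithful, this argument applies to every $\xi$. Then $\A$ acts trivially, and so does $\Bir(\p^2)$, by \eqref{Eq:Normal}.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{Cor}$]
The first two cases are instances of Theorem~\ref{Thm:Main}. The fourth follows from the second, because $\Bir(Y)$ acts faithfully and unitarily on the separable Hilbert space of square-integrable measurable forms of type $(\dim Y,0)$ on the smooth locus of $Y$.

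Let $\psi$ be a homomorphism to a separable Hausdorff group $H$, and let $V$ be a neighbourhood of $1$ in $H$. Choose a non-empty open set $W$ with $WW^{-1}\subset V$. The open sets $\psi(u_s)W$, $s\in\C$, cannot be pairwise disjoint, so $\psi(u_t)\in V$ for some $t\neq0$. Hence Theorem~\ref{Thm:Rel} applies to the topology pulled back by $\psi$. The kernel of $\psi$ is closed for this topology, so it is trivial or the whole group.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:Metric}$]
Let $\xi_1,\xi_2,\dots$ be a dense sequence in $X$. For each $j\geq1$, the space $X^j$ is separable and $k$ is uncountable, so there are $s\neq s'$ with $d(u_s\xi_i,u_{s'}\xi_i)<1/j$ for all $i\le j$. Put $t_j=s-s'\in k^*$. The isometries $u_{t_j}$ converge pointwise to the identity. Composition of isometries is continuous for pointwise convergence, so Lemma~\ref{Lem:Word} gives
\begin{equation}\label{Eq:Conv}
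g_{p,t_j}\longrightarrow Dg(p)\quad\text{pointwise on }X,
\end{equation}
whenever $p$ is good for a word representing $g$.

Suppose that $\A$ fixes $\xi$, and let $g\in\Bir(\p^2)$. Since $g_{p,t_j}\in\A g\A$, we have $d(g\xi,\xi)=d(g_{p,t_j}\xi,\xi)$. By \eqref{Eq:Conv} this tends to $d(Dg(p)\xi,\xi)=0$, which proves the first assertion.

For the second one, fix any $\xi\in X$ and consider the translation length
\[|g|=\lim_{m\to\infty}\frac{d(\xi,g^m\xi)}{m}=\inf_{m\ge1}\frac{d(\xi,g^m\xi)}{m}.\]
It is invariant under conjugation and inversion. It satisfies $|g^m|=m|g|$ for $m\geq1$, and $|gh|\le|g|+|h|$ when $g$ and $h$ commute. We proceed in three steps.

$(a)$ \emph{Linear maps have length zero.} For $c\in k^*$, the maps $(x,cy)$, $(cx,y)$ and $(cx,c^3y)$ commute and are conjugate by monomial maps, so they have a common length $\lambda$. The cube of the first is the quotient of the other two. Hence $3\lambda\le2\lambda$ and $\lambda=0$. So diagonalisable linear maps have length zero. A unipotent linear map is conjugate to its square or to its cube, so it has length zero too. The Jordan decomposition gives the claim.

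$(b)$ \emph{For each $f\in\Bir(\p^2)$, there is a dense open set $\Omega_f\subset\Aff_2$ such that $|af|=0$ for all $a\in\Omega_f$.} Suppose first that $g$ has a fixed point $p$ which is good for some word. Then $g_{p,t_j}$ is conjugate to $g$, so $m|g|\le d(\xi,(g_{p,t_j})^m\xi)$ for all $m$ and $j$. Letting first $j$ and then $m$ tend to infinity, we obtain $|g|\le|Dg(p)|=0$.

Now let $U$ be the set of good points of a word for $f$, and consider the morphism
\[U\times\GL(2,k)\to\Aff_2,\qquad (p,L)\mapsto a=\big(z\mapsto Lz+p-Lf(p)\big).\]
Its differential is invertible wherever $1-L\,Df(p)$ is invertible, which happens on a non-empty open set. So its image contains a dense open set $\Omega_f$. For $a$ in the image, $p$ is a good fixed point of $af$, and thus $|af|=0$.

$(c)$ Assume that $X$ is hyperbolic and that $g$ is loxodromic, with attracting and repelling points $g^+\neq g^-$ in $\partial X$. Let $\Sigma=\bigcap_{m\geq1}\Omega_{g^m}$. We claim that $a(g^+)=g^-$ for every $a\in\Sigma$.

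Put $h_m=ag^m$, so that $h_m\xi\to a(g^+)$ and $h_m^{-1}\xi\to g^-$. If these limits are distinct, the Gromov product $(h_m\xi\,|\,h_m^{-1}\xi)_\xi$ is bounded. Then
\[d(\xi,h_m^2\xi)-d(\xi,h_m\xi)=d(\xi,h_m\xi)-2(h_m\xi\,|\,h_m^{-1}\xi)_\xi\]
tends to infinity. An isometry of a $\delta$-hyperbolic space for which this difference exceeds $2\delta$ is loxodromic \cite[Chapitre 9, Lemme 2.2]{CDP}. This contradicts $|h_m|=0$ and proves the claim.

As $k$ is uncountable, a countable intersection of dense open subsets of $\Aff_2$ is non-empty. Choose $b\in\Sigma$ and $a\in\Sigma\cap\Sigma b^{-1}$. Then $a(g^-)=ab(g^+)=g^-=a(g^+)$, which contradicts $g^+\neq g^-$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Thm:Higher}$]
Let $N$ be the kernel of a small action of one of the two groups, and suppose that it contains an element $f\neq1$. We first show that $N$ contains all translations.

For $G_n$, the construction in the proof of Theorem~\ref{Thm:Rel} applies unchanged, with $p=0$, $q=(0,1,0,\dots,0)$ and $\alpha$ acting on the first two coordinates. It gives a split family $w$ with $w(t)\in N$ for $t\ne 0$ and $w(0)\in\GL(n,k)\setminus\{1\}$.

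For $\Tame_n$, we again arrange that $f(p)=q$ for these two points, and we take instead $\alpha=e_P$ with $P=x_2^3-x_2^2$. It fixes $p$ and $q$, and $D\alpha(p)=1\neq D\alpha(q)$. So $g=f^{-1}\alpha^{-1}f\alpha\in N$ fixes $p$ and has a non-trivial differential there. We check that $w(t)=g_{p,t}$ is split in $\Tame_n$. By the chain rule \eqref{Eq:Chain}, it is enough to treat an elementary map $e$ at an arbitrary point $p'$. We have
\[e_{p',t}=\Big(z_1+\sum_{d\geq1}t^{d-1}P_d(z_2,\dots,z_n),\ z_2,\dots,z_n\Big),\]
for finitely many polynomials $P_d$ independent of $t$. For $t=s-s'$, this is a product of maps $e_{s^i(s')^jQ}$, with $Q$ independent of $s$ and $s'$. Writing $\delta_s=(sz_1,z_2,\dots,z_n)$, we have
\[e_{s^i(s')^jQ}=\delta_s^{\,i}\;e_{(s')^jQ}\;\delta_s^{-i},\]
which is of the form \eqref{Eq:Split}.

In both cases, Lemma~\ref{Lem:Limit} shows that $N$ contains the non-trivial linear map $w(0)$. Taking its commutators with translations and conjugating by $\GL(n,k)$, we find all translations in $N$.

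In the case of $G_n$, it follows from \eqref{Eq:Normal} that $N$ contains $\Bir(\mathbb{A}^2)$. It then contains a transposition, hence all permutations, and $N=G_n$.

In the case of $\Tame_n$, let $M=\{P\in k[x_2]\mid e_P\in N\}$. Conjugation by diagonal maps shows that $M$ is a vector space spanned by monomials. Commutators with translations show that it contains $P(x_2+1)-P(x_2)$ for every $P\in k[x_2]$. Taking $P=x_2^2$ and $P=x_2^3$, we get $x_2\in M$ in every characteristic. So $N$ contains a transvection, and thus $\SL(n,k)$.

Let $Q$ be a scalar multiple of a monomial in $x_2,\dots,x_n$, of degree $d$ in $x_2$. The commutator of $(cx_1,c^{-1}x_2,x_3,\dots,x_n)\in N$ with $e_Q$ is $e_{(c^{d+1}-1)Q}$. Hence $N$ contains all elementary maps. Together with $\SL(n,k)$, these generate the kernel of the Jacobian determinant.
\end{proof}

We end with an example, and with the limits of Theorem~\ref{Thm:Main}.

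The group $\Bir(\p^2_\C)$ does act faithfully on a countable set. To see this we adapt the valuation argument used for linear groups, recalled in \cite{MT}. Identify the abstract field $\C$ with the field $\C_\ell$ of $\ell$-adic complex numbers, in which $\overline{\mathbb{Q}}$ is dense. The group acts on the set $\mathcal{V}$ of absolute values of $\C_\ell(x,y)$ which extend that of $\C_\ell$ and whose residue extension has transcendence degree two.

For each of these absolute values, the countable subfield $\overline{\mathbb{Q}}(x,y)$ is dense, so it contains two elements $h_1,h_2$ with algebraically independent residues. The absolute value is then one of the finitely many extensions of the Gauss norm of $\C_\ell(h_1,h_2)$. Hence $\mathcal V$ is countable. The map $(\ell x,y)$ moves the Gauss norm of $\C_\ell(x,y)$, so the action is faithful by Theorem~\ref{Thm:Main}.

The bound $<|k|$ in the definition of a small action is optimal: a proper non-trivial quotient given by \cite{CL} has cardinality $|k|$, and acts faithfully on itself and on its group algebra. The field also has to be algebraically closed, since $\Bir(\p^2_{\mathbb R})$ has quotients of order two \cite{Zim}.

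\begin{thebibliography}{Giz82}

\bibitem[Bla10]{Bla10} J. Blanc, \emph{Groupes de Cremona, connexit\'e et simplicit\'e}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010), 357--364.

\bibitem[Bla12]{Bla12} J. Blanc, \emph{Simple relations in the Cremona group}, Proc. Amer. Math. Soc. \textbf{140} (2012), 1495--1500.

\bibitem[BLZ]{BLZ} J. Blanc, S. Lamy, S. Zimmermann, \emph{Quotients of higher-dimensional Cremona groups}, Acta Math. \textbf{226} (2021), 211--318.

\bibitem[BZ]{BZ} J. Blanc, S. Zimmermann, \emph{Topological simplicity of the Cremona groups}, Amer. J. Math. \textbf{140} (2018), 1297--1309.

\bibitem[CL]{CL} S. Cantat, S. Lamy, \emph{Normal subgroups in the Cremona group}, with an appendix by Y. de Cornulier, Acta Math. \textbf{210} (2013), 31--94.

\bibitem[CDP]{CDP} M. Coornaert, T. Delzant, A. Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. \textbf{1441}, Springer, 1990.

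\bibitem[DGO]{DGO} F. Dahmani, V. Guirardel, D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017), no.~1156.

\bibitem[D\'es]{Des} J. D\'eserti, \emph{Le groupe de Cremona est hopfien}, C. R. Math. Acad. Sci. Paris \textbf{344} (2007), 153--156.

\bibitem[Giz82]{Giz82} M. Kh. Gizatullin, \emph{Defining relations for the Cremona group of the plane}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 909--970.

\bibitem[Giz99]{Giz99} M. Kh. Gizatullin, \emph{On some tensor representations of the Cremona group of the projective plane}, in: New trends in algebraic geometry, London Math. Soc. Lecture Note Ser. \textbf{264} (1999), 111--150.

\bibitem[Isk]{Isk} V. A. Iskovskikh, \emph{Proof of a theorem on relations in the two-dimensional Cremona group}, Uspekhi Mat. Nauk \textbf{40} (1985), no.~5, 255--256.

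\bibitem[McK]{McK} R. McKenzie, \emph{A note on subgroups of infinite symmetric groups}, Indag. Math. \textbf{33} (1971), 53--58.

\bibitem[MO]{MO} A. Minasyan, D. Osin, \emph{Acylindrical hyperbolicity of groups acting on trees}, Math. Ann. \textbf{362} (2015), 1055--1105.

\bibitem[Mon]{Mon} N. Monod, \emph{Lie groups as permutation groups: Ulam's problem in the nilpotent case}, arXiv:2110.01650.

\bibitem[MT]{MT} N. Monod, A. Thom, \emph{Lie groups are countably representable}, arXiv:2610.18464.

\bibitem[Sha]{Sha} I. R. Shafarevich et al., \emph{Algebraic surfaces}, Proc. Steklov Inst. Math. \textbf{75} (1965).

\bibitem[Ure]{Ure} C. Urech, \emph{On homomorphisms between Cremona groups}, Ann. Inst. Fourier \textbf{68} (2018), 53--100.

\bibitem[UZ]{UZ} C. Urech, S. Zimmermann, \emph{A new presentation of the plane Cremona group}, Proc. Amer. Math. Soc. \textbf{147} (2019), 2741--2755.

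\bibitem[Zim]{Zim} S. Zimmermann, \emph{The Abelianization of the real Cremona group}, Duke Math. J. \textbf{167} (2018), 211--267.

\end{thebibliography}
\end{document}
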